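\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Synchronization Times for Heterogeneous Hegselmann-Krause Dynamics with Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The heterogeneous Hegselmann-Krause (HK) model can oscillate forever. Small environment noise is known to synchronize it almost surely, but the existing argument gives a time bound that is exponential in the number $n$ of agents. We determine the true time scale. For arbitrary confidence thresholds and small independent centered noise of variance $\sigma^2$, opinions in $[0,1]$ quasi-synchronize in expected time at most $1+2n/\sigma^2$, and this order is optimal. For log-concave noise the bound holds up to and including the critical amplitude. Under small uniform noise of amplitude $\eta$, the opinions converge in law with mixing time $\Theta(n/\eta^2)$ for every vector of thresholds. On the real line we find the exact worst-case distribution of the synchronization time in the small-noise limit. Finally, we treat the heterogeneous model with communication noise alone, which was left open. All sufficiently large populations have the same critical amplitude as a homogeneous population with their smallest threshold. However, they can need a time exponential in $n/\eta^2$, while the homogeneous worst case is $\Theta(n^2/\eta^2)$.
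\end{abstract}

\section{Introduction}

In the Hegselmann-Krause (HK) model \cite{HK}, every agent repeatedly replaces its opinion by the mean of the opinions within its confidence threshold. If all thresholds are equal, the opinions freeze after polynomially many steps \cite{BBCN}, possibly in several clusters. If the thresholds differ, influence is no longer mutual. The conjecture that the opinions still converge \cite{MB} was recently disproved by Etesami and Touri \cite{ET}, who found a periodic orbit with six agents.

Noise can create the order that the deterministic model lacks. Su, Chen and Hong \cite{SCH} proved that small noise almost surely brings a homogeneous population into a single cluster, a state called quasi-synchronization. Chen, Su, Ding and Hong \cite{CSDH} extended this to heterogeneous populations and showed that the critical noise amplitude is half the smallest threshold. For equal thresholds, almost sure quasi-synchronization is also known on the real line \cite{SGCC}. It holds in cubes of every dimension as well, with finite expected time \cite{SJYC}.

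\paragraph*{Motivations}
These theorems do not say whether agreement occurs on an observable time scale. The method of \cite{CSDH}, which originates in \cite{Chen}, is to design a control that synchronizes the agents and to wait until the noise imitates it. For noise of amplitude $\eta$, this requires all $n$ noises to cooperate for about $1/\eta$ steps. The resulting bound is exponential in $n/\eta$, and the actual dependence on the parameters is left undetermined in \cite{CSDH}.

For homogeneous continuous-time models, the description of clusters as merging Brownian motions \cite{GPY,WLEC} suggests a time of order $n/\sigma^2$, where $\sigma^2$ is the noise variance. That description is unavailable in the heterogeneous case, where stationary clusters need not form. To our knowledge, no polynomial bound has been proved for the noisy model of \cite{SCH,CSDH}, even with equal thresholds.

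A second question concerns noise that enters through communication. In the absence of global information, \cite{CSDH} analyzes this model only for equal thresholds, and gives a four-agent example in which unequal thresholds prevent synchronization. The general heterogeneous case and the combination of the two noises are left open there.

\paragraph*{Contributions}
Our main result is that environment noise synchronizes every heterogeneous population in expected time $O(n/\sigma^2)$, with a constant independent of the thresholds (Theorem \ref{time}). The order is optimal, and the upper bound also covers global information, thresholds chosen by an adversary, and both noises together. We deduce convergence in law with a mixing time of the same order for every vector of thresholds (Theorem \ref{mix}). On the real line we show that the slowest population is asymptotically homogeneous and split into two equal camps (Theorem \ref{line}). Communication noise behaves differently. It synchronizes all large populations below the critical amplitude (Theorem \ref{long}), but heterogeneity can raise the time from polynomial to exponential (Theorem \ref{gap}).

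The main proof does not follow the clusters. We show that the lowest local average dominates a martingale whose variance grows by at least $\sigma^2/n$ per step, whatever the rest of the population does. Monotonicity of partial averages \cite{Krause} and attention to the extreme agent \cite{BBCN,SCH} are familiar tools. The new ingredient is that the noise itself selects the agents at the edge, and that this selection can only bias their mean inward.

\paragraph*{Organization}
Section \ref{models} defines the models. Section \ref{env} treats environment noise and Section \ref{com} treats communication noise. Section \ref{end} lists open problems, and the appendices prove the technical lemmas.

\section{Models and Definitions}\label{models}

There are $n\ge3$ agents with opinions $x_i(t)\in X$ and thresholds $r_i>0$. Put $r=\min_i r_i$ and $r_{\max}=\max_i r_i$. Except in Theorem \ref{line}, $X=[0,1]$ and $r<1$. Let $\Pi$ be the projection of $\R$ onto $X$. The neighbor set and the \emph{local average} of agent $i$ are
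\[
\N_i(t)=\{j:|x_j(t)-x_i(t)|\le r_i\},\qquad
y_i(t)=\omega_i x_{\rm ave}(t)+\frac{1-\omega_i}{|\N_i(t)|}\sum_{j\in\N_i(t)}x_j(t).
\]
Here $x_{\rm ave}$ is the mean of all opinions and $\omega_i\in[0,1]$ is the weight of this global information. The basic HK model has $\omega_i=0$.

\subsection{Heterogeneous HK Models with Environment Noise}

The opinions evolve by
\begin{equation}\label{m1}
x_i(t+1)=\Pi\big(y_i(t)+\xi_i(t)\big).
\end{equation}
Let $\F_t$ be the history up to and including $x(t)$. We use two assumptions.

\textbf{(A1)} Given $\F_t$, the noises $\xi_1(t),\dots,\xi_n(t)$ are independent, have mean zero and take values in $[-\eta,\eta]$. Their conditional variances are denoted by $v_i(t)$.

\textbf{(A2)} Either (a) $\eta\le r/4$, or (b) $\eta\le r/2$ and each conditional law has a log-concave density or is the point mass at $0$.

Uniform and symmetrically truncated Gaussian noises are log-concave. Unlike \cite{CSDH}, we exclude biased and conditionally correlated noise, but we need no lower bound on a density. Set $h=3\eta$ in case (a) and $h=\eta$ in case (b), so that $\eta+h\le r$.

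\subsection{Heterogeneous HK Models with Communication Noise}

Here $\omega_i=0$ and
\begin{equation}\label{m2}
x_i(t+1)=\Pi\big(y_i(t)+\xi_i(t)\big),\qquad
\xi_i(t)=\frac1{|\N_i(t)|}\sum_{j\in\N_i(t)\setminus\{i\}}\zeta_{ji}(t),
\end{equation}
where the $\zeta_{ji}(t)$ are independent and uniform on $[-\eta,\eta]$. Assumption (A1) holds with amplitude $\eta_*=(n-1)\eta/n$.

Agent $i$ is \emph{isolated} if $\N_i(t)=\{i\}$, and \emph{active} otherwise. An isolated agent does not move. Convolution preserves log-concavity, so an active agent with $|\N_i(t)|=k$ has a log-concave noise, of variance
\begin{equation}\label{var}
v_i(t)=\frac{(k-1)\eta^2}{3k^2}\ge\frac{\eta^2}{6n}.
\end{equation}

\subsection{Definitions}

Let $d(t)=\max_{i,j}|x_i(t)-x_j(t)|$ and $\overline d=\limsup_t d(t)$. As in \cite{CSDH}, \emph{quasi-synchronization} means $\overline d\le r$. The \emph{synchronization time} is
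\[
\tau=\min\{t\ge0:d(t)\le r\}.
\]
If $d(t)\le r$, all local averages equal $x_{\rm ave}(t)$. Hence, for noise of amplitude $\eta\le r/2$, we have $d(t)\le2\eta$ for all $t>\tau$. We write $a(t)=\min_i y_i(t)$, $b(t)=\max_i y_i(t)$ and $z_+=\max\{z,0\}$.

\section{Main Results for System (\ref{m1})}\label{env}

\begin{thm}[Optimal synchronization time]\label{time}
Consider system (\ref{m1}) under (A1) and (A2), with $v_i(t)\ge\sigma^2>0$. For all thresholds, all weights $\omega_i$ and all initial states,
\begin{equation}\label{main}
\E\tau\le1+\frac{2n}{\sigma^2},\qquad P(\tau>t)\le2^{-\lfloor\sigma^2t/(5n)\rfloor}.
\end{equation}
Conversely, suppose that $v_i(t)=\sigma^2$, $\omega_i=0$ and $r_{\max}+4\eta<1$. Then some initial state has
\[
\E\tau\ge\frac{(1-r_{\max}-4\eta)^2}{9}\cdot\frac n{\sigma^2}.
\]
\end{thm}

For uniform noise, (\ref{main}) covers the entire range $\eta\le r/2$ in which quasi-synchronization occurs \cite{CSDH}.

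\begin{rem}
The proof gives (\ref{main}) in three further settings.

(i) The thresholds $r_i(t)\ge r$ and the weights $\omega_i(t)$ may be chosen at each step by an adversary who knows $\F_t$.

(ii) Uniform environment noise of amplitude $\eta_e$ may be added to uniform communication noise of amplitude $\eta_c$. If $\eta_e+(n-1)\eta_c/n\le r/2$, the total noise satisfies (A1) and (A2)(b), and $\E\tau\le1+6n/\eta_e^2$.

(iii) If $\eta\le r/(4n)$, then $\N_i(t)$ may be \emph{any} $\F_t$-measurable set containing all agents within distance $r$ of $x_i(t)$. This includes the bounded influence model of \cite{MB}, which can also fail to converge without noise \cite{HOW}.
\end{rem}

The next theorem is the noisy counterpart of the convergence conjecture. Let $\|\cdot\|$ denote total variation distance. The mixing time $t_{\rm mix}$ is the first time at which the law of $x(t)$ is within $1/4$ of the stationary law for every initial state.

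\begin{thm}[Convergence in law and mixing time]\label{mix}
Let the noises in (\ref{m1}) be independent and uniform on $[-\eta,\eta]$, with $\eta\le r/2$. The chain $x(t)$ has a unique stationary law $\pi$, which depends only on $n$ and $\eta$. From every initial state,
\[
\|P(x(t)\in\cdot)-\pi\|\le2^{-\lfloor\eta^2t/(302n)\rfloor}.
\]
If also $\eta\le1/4$, then for all thresholds and weights
\[
\frac{n}{22\eta^2}\le t_{\rm mix}\le\frac{604n}{\eta^2}.
\]
\end{thm}

On the real line we can identify the worst case exactly.

\begin{thm}[The slowest population on the real line]\label{line}
Consider (\ref{m1}) with $X=\R$ and $d(0)=D>r$. For $t\ge1$ put $s=4\sigma^2t/n$, and let $0<\varepsilon<1$.

(i) Suppose that (A1) holds, $v_i(\cdot)\ge\sigma^2>0$ and $\eta\le r/8$. For all thresholds and weights,
\[
P(\tau>t+1)\le\erf\Big(\frac{D-r+4\eta}{\sqrt{2(1-\varepsilon)s}}\Big)+\frac{32\eta^2}{\varepsilon^2s}.
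\]

(ii) Suppose in addition that $n$ is even, $r_i=r$, $\omega_i=0$, $D>r+2\eta$, and the noises are i.i.d. with variance $\sigma^2$. If half of the agents start at $0$ and half at $D$, then
\[
P(\tau>t)\ge\erf\Big(\frac{D-r-2\eta}{\sqrt{2(1+\varepsilon)s}}\Big)-\frac{16\eta^2}{\varepsilon^2s}.
\]

(iii) For independent uniform noise with $\eta\le r/2$, and for all thresholds and weights, $\tau<\infty$ almost surely (a.s.).
\end{thm}

Thus the worst-case tail of $\tau$ has order $t^{-1/2}$. As $\eta\to0$ with $s$ fixed, the worst-case value of $P(\tau>t)$ tends to $\erf((D-r)/\sqrt{2s})$, uniformly in even $n$. In this limit no choice of thresholds is slower than two equal homogeneous camps. Part (iii) extends the almost sure result of \cite{SGCC}, for uniform noise, to unequal thresholds.

\subsection{Proof of Theorem \ref{time}}

The first lemma removes the thresholds from the problem.

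\begin{lem}\label{window}
Suppose $\alpha\le\min_jx_j\le\theta\le\alpha+r$, and let $m$ be the mean of the opinions not exceeding $\theta$. Then $y_i\ge m$ for every $i$. If $\theta\le\alpha+r/n$, this holds for arbitrary neighbor sets containing all agents within distance $r$.
\end{lem}

\begin{proof}
Add to $\N_i$ all agents lying to its left. This does not increase the mean. The new set consists of all opinions up to $x_i+r_i$, and $x_i+r_i\ge\theta$. Deleting those above $\theta$ does not increase the mean either, and leaves the mean $m$. Since also $x_{\rm ave}\ge m$, we get $y_i\ge m$.

For the second claim, if $x_i\le\alpha+r$, then $i$ sees all opinions in $[\alpha,\theta]$, and its other neighbors lie above $\theta\ge m$. If $x_i>\alpha+r$, the mean of its neighbors exceeds $\alpha+r/n\ge\theta\ge m$.
\end{proof}

The second lemma controls the bias caused by selecting low opinions.

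\begin{lem}\label{select}
Let $\xi$ have a law allowed by (A1) and (A2). Let $u\ge0$ and $Z=u+\xi$, with $P(Z\le h)>0$. Then the law of $Z$ given $Z\le h$ stochastically dominates the law of $\xi$.
\end{lem}

\begin{proof}
In case (a), the conditioning is vacuous if $u\le2\eta$, and $Z>\eta$ if $u>2\eta$. In case (b) the point mass is trivial, so let $f$ be the density of $\xi$. Log-concavity gives $f(z'-u)f(z)\ge f(z-u)f(z')$ for $z<z'$. For $w<\eta$, integration over $z\le w<z'\le\eta$ yields
\[
P(w<Z\le\eta)P(\xi\le w)\ge P(Z\le w)P(\xi>w).
\]
Adding $P(w<Z\le\eta)P(\xi>w)$ to both sides gives $P(w<Z\le\eta)\ge P(Z\le\eta)P(\xi>w)$.
\end{proof}

\begin{lem}[Edge inequality]\label{edge}
Assume (A1) and (A2). If $X=[0,1]$, assume also $a(t)<1-h$. The set
\[
S=\{j:y_j(t)+\xi_j(t)\le a(t)+h\}
\]
contains every minimizer of $y(t)$. On an enlarged probability space there are variables $\xi'_j$, $j\in S$, such that
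\begin{equation}\label{dom}
a(t+1)\ge a(t)+\frac1{|S|}\sum_{j\in S}\xi'_j.
\end{equation}
Given $\F_t$ and $S$, they are independent, and $\xi'_j$ has the law of $\xi_j(t)$ given $\F_t$ alone. For $X=[0,1]$ it follows that
\begin{equation}\label{drift}
\E\big[(a(t+1)+\eta)^2\mid\F_t\big]\ge(a(t)+\eta)^2+\E\Big[|S|^{-2}\sum_{j\in S}v_j(t)\;\Big|\;\F_t\Big].
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $h\ge\eta$. Put $\alpha=a(t)-\eta$ and $\theta=a(t)+h$. All opinions at time $t+1$ are at least $\alpha$. Those not exceeding $\theta$ are exactly the opinions of the agents in $S$, and for these agents $x_j(t+1)\ge y_j(t)+\xi_j(t)$. Lemma \ref{window} gives
\[
a(t+1)-a(t)\ge\frac1{|S|}\sum_{j\in S}Z_j,\qquad Z_j=y_j(t)-a(t)+\xi_j(t).
\]
Conditioning on $S$ imposes a separate condition on each noise. So the $Z_j$, $j\in S$, remain independent, each conditioned on $Z_j\le h$. By Lemma \ref{select} and the quantile coupling, using independent auxiliary randomness, we can choose $\xi'_j\le Z_j$ with the stated laws. This proves (\ref{dom}).

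If $X=[0,1]$, the right side of (\ref{dom}) is at least $-\eta$. Add $\eta$, square, and take expectations given $\F_t$ and $S$, and then given $\F_t$. This proves (\ref{drift}).
\end{proof}

For lower bounds we use the following lemma, proved in Appendix \ref{appA}.

\begin{lem}\label{camps}
Assume (A1), $X=[0,1]$ and $\eta\le r/2$.

(i) Let a fixed group of agents have mean opinion $c(t)$ and mean noise $\bar\xi(t)$, and put $U=(c-\eta)_+$. If $y_i(t)=c(t)$ throughout the group, then
\[
\E[U(t+1)^2\mid\F_t]\le U(t)^2+\Var(\bar\xi(t)\mid\F_t).
\]

(ii) Let $\omega_i=0$ and $\ell=1-r_{\max}-4\eta>0$. Start a camp of $\lfloor n/2\rfloor$ agents at $0$ and a camp of the remaining agents at $1$. Suppose that, until the camps first interact, the conditional variances of their mean noises sum to at most $w$. Then $\E\tau\ge\ell^2/(2w)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{time}]
Let $T=\min\{t:a(t)\ge1-h\}$. For $t<T$, the last term of (\ref{drift}) is at least $\sigma^2/n$. Hence $(a(t\wedge T)+\eta)^2-(t\wedge T)\sigma^2/n$ is a submartingale. Since $0\le a\le1$ and $\eta<1/2$,
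\[
\E T\le\big((1+\eta)^2-\eta^2\big)\frac n{\sigma^2}\le\frac{2n}{\sigma^2}.
\]
At time $T+1$ all opinions lie in $[1-h-\eta,1]$, so $\tau\le T+1$. This proves the first bound in (\ref{main}).

The same bound holds conditionally from any starting time. By Markov's inequality, each block of $\lceil2+4n/\sigma^2\rceil\le5n/\sigma^2$ steps ends synchronized with conditional probability at least $1/2$. This proves the second bound.

For the lower bound, apply Lemma \ref{camps}(ii) with $w=9\sigma^2/(2n)$, which is at least $\sigma^2/\lfloor n/2\rfloor+\sigma^2/\lceil n/2\rceil$.
\end{proof}

\subsection{Proofs of Theorems \ref{mix} and \ref{line}}

The next lemma is also proved in Appendix \ref{appA}.

\begin{lem}\label{couple}
In the setting of Theorem \ref{mix}, two copies of the chain that both start with $d\le r$ can be coupled so that, for every $k\ge1$, they differ at time $k+1$ with probability at most $64n/(\eta^2k)$.
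\end{lem}

\begin{proof}[Proof of Theorem \ref{mix}]
Here $\sigma^2=\eta^2/3$. Run two copies from arbitrary states for $\lceil45n/\eta^2\rceil$ steps. By (\ref{main}), both are then synchronized with probability at least $3/4$. Apply Lemma \ref{couple} with $k=\lceil256n/\eta^2\rceil$. After a total of $m\le302n/\eta^2$ steps, the copies agree with probability at least $1/2$.

Thus the $m$-step kernel contracts total variation distance by a factor $1/2$. This gives existence and uniqueness of $\pi$ and the upper bounds. The law $\pi$ is carried by the absorbing set $\{d\le2\eta\}$, where the kernel does not involve the $r_i$ or $\omega_i$. By uniqueness, $\pi$ does not depend on them.

For the lower bound, start all agents at $0$. By Lemma \ref{camps}(i), $\E(x_{\rm ave}(t)-\eta)_+^2\le t\eta^2/(3n)$. If $\eta\le1/4$ and $t<3n/(64\eta^2)$, then $P(x_{\rm ave}(t)\ge1/2)<1/4$. Symmetrically, starting all agents at $1$ gives $P(x_{\rm ave}(t)\le1/2)<1/4$. These two laws are more than $1/2$ apart, so one of them is more than $1/4$ from $\pi$.
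\end{proof}

We use Skorokhod's embedding in its standard construction by exits from random intervals \cite{Durrett}. Let $M$ be a martingale with $M(0)=0$ and increments bounded by $2\eta$, and let $w_k$ be the conditional variance of $M(k+1)-M(k)$. Then $M$ can be realized as $M(k)=B(\theta_k)$, for a Brownian motion $B$ and stopping times $0=\theta_0\le\theta_1\le\cdots$. On $[\theta_k,\theta_{k+1}]$ the path stays within $2\eta$ of $M(k)$. Given the past, $\theta_{k+1}-\theta_k$ has mean $w_k$. Its conditional second moment is at most four times the conditional fourth moment of the increment, hence at most $16\eta^2w_k$. Recall also that $P(\min_{[0,s]}B>-z)=\erf(z/\sqrt{2s})$ for $z>0$.

\begin{proof}[Proof of Theorem \ref{line}]
Put $g=b-a$, so that $g(0)\le D$.

(i) Use case (a) of (A2). Let $T=\min\{k:g(k)\le r-2\eta\}$. Then $\tau\le T+1$. For $k<T$ we have $g(k)>2h$. Hence the set $S$ of Lemma \ref{edge} is disjoint from its mirror image $S'=\{j:y_j(k)+\xi_j(k)\ge b(k)-h\}$.

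Conditioning on both sets still imposes a separate condition on each noise. So the proof of Lemma \ref{edge} applies at both edges simultaneously, and gives
\[
g(k+1)\le g(k)+W_k,\qquad W_k=\frac1{|S'|}\sum_{j\in S'}\xi'_j-\frac1{|S|}\sum_{j\in S}\xi'_j.
\]
Given the past and the two sets, $W_k$ has mean zero, is bounded by $2\eta$, and has variance at least
\[
\sigma^2\Big(\frac1{|S|}+\frac1{|S'|}\Big)\ge\frac{4\sigma^2}n.
\]
For $k\ge T$ let $W_k=\pm2\eta$ with independent fair signs. Embed the martingale $M(k)=\sum_{j<k}W_j$. On $\{T>t\}$ we have $M(k)>-(D-r+2\eta)$ for $k\le t$, and so $B>-(D-r+4\eta)$ on $[0,\theta_t]$.

We may assume $s\ge4\eta^2$, since otherwise the claimed bound exceeds $1$. Let $K$ be the first $k$ with $w_0+\dots+w_{k-1}\ge s$. Then $K\le t$, and this sum is at most $s+4\eta^2\le2s$. The stopped martingale $\theta_K-\sum_{k<K}w_k$ therefore has second moment at most $32\eta^2s$. By Chebyshev's inequality,
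\[
P\big(\theta_t<(1-\varepsilon)s\big)\le\frac{32\eta^2}{\varepsilon^2s}.
\]
Together with the law of the Brownian minimum, this proves (i).

(ii) The camps do not interact up to and including the first time that $g\le r+2\eta$. Until then, $g-D$ is a random walk with step variance $4\sigma^2/n$. In its embedding, $\theta_t$ has mean $s$ and variance at most $16\eta^2s$. If $\theta_t\le(1+\varepsilon)s$ and $B>-(D-r-2\eta)$ on $[0,(1+\varepsilon)s]$, then $\tau>t$. Chebyshev's inequality gives (ii).

(iii) By (\ref{dom}) and its mirror image, $g$ is a nonnegative supermartingale, and so is a.s. bounded. Suppose all $y_i(t)$ are within $\rho$ of a point $c$. With conditional probability at least $4^{-n}$, all $x_i(t+1)$ are within $\max\{\rho-\eta/2,\eta/2\}$ of $c$, and then so are all $y_i(t+1)$. Iterating, we find for each $R$ a constant $p_R>0$ such that $P(\tau<\infty\mid\F_t)\ge p_R$ whenever $g(t)\le R$. L\'evy's zero-one law completes the proof.
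\end{proof}

\section{Heterogeneity May Delay Synchronization Exponentially under System (\ref{m2})}\label{com}

Under communication noise an isolated agent is motionless, so the edge of the population can stall. We show that this is the only obstruction to synchronization below the critical amplitude, and that it disappears in large populations. We need two lemmas, proved in Appendix \ref{appB}.

\begin{lem}\label{reach}
Let $\eta>0$, $\delta=\min\{\eta,r\}/6$ and $N(\eta,r)=\delta^{-1-2/\delta}$. If $n\ge N(\eta,r)$, there is $p>0$ such that system (\ref{m2}) satisfies $P(\tau\le2/\delta)\ge p$ from every initial state.
\end{lem}

\begin{lem}\label{homog}
If all thresholds equal $r\ge1/(n-1)$ and $\eta\le r/12$, then system (\ref{m2}) satisfies $\E\tau\le1+14n^2/\eta^2$ from every initial state.
\end{lem}

\begin{thm}[Long-run behavior with arbitrary thresholds]\label{long}
Consider system (\ref{m2}) from any initial state, and recall that $\eta_*=(n-1)\eta/n$.

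(i) If $\eta_*\le r/2$, then a.s. either $\tau<\infty$, or there are two agents that from some time on are isolated and hold the lowest and the highest opinion.

(ii) If $n\ge N(\eta,r)$, then a.s. $\overline d=2\eta_*$ when $\eta_*\le r/2$, and $\overline d\ge\min\{2\eta_*,1\}>r$ otherwise. In particular, quasi-synchronization occurs a.s. if and only if
\[
\eta\le\frac{nr}{2(n-1)}.
\]
\end{thm}

\begin{proof}
(i) Apply Lemma \ref{edge} with amplitude $\eta_*$ and $h=\eta_*$. Let $T=\min\{t:a(t)\ge1-h\}$. On $\{\tau=\infty\}$ we have $T=\infty$. If some minimizer of $y(t)$ is active and $t<T$, then by (\ref{var}) the last term of (\ref{drift}) is at least $\eta^2/(6n^3)$. Since $a$ is bounded, the expected number of such times is finite. So a.s. on $\{\tau=\infty\}$, all minimizers are isolated at all late times.

Let $i'$ and $i$ be minimizers at late times $t-1$ and $t$, respectively. Then $x_{i'}(t)=a(t-1)$ and $x_i(t)=a(t)$. All opinions at time $t$ are at least $a(t-1)-\eta_*$. If $i=i'$, then $a(t)=a(t-1)$. If $i\ne i'$, the isolation of $i$ forces $a(t)>a(t-1)+r$. Hence the minimizer is eventually constant. No opinion lies below it, because such an opinion would be within distance $\eta_*<r$. The upper edge is symmetric.

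(ii) By Lemma \ref{reach}, the system reaches $d\le r$ in bounded time with probability bounded below, from every state. All agents then share one local average, and each noise has a positive density on $(-\eta_*,\eta_*)$.

Fix a small $\varepsilon>0$. By confining all noises to a common short interval at each step, we keep $d\le r$ and bring the common local average within $\varepsilon$ of $1/2$. Next, let one noise exceed $\eta_*-\varepsilon$ and let another be below $-\eta_*+\varepsilon$. Then $d\ge\min\{2\eta_*,1\}-4\varepsilon$. This takes bounded time and has probability bounded below, so a.s. it happens infinitely often. Thus $\overline d\ge\min\{2\eta_*,1\}$. If $\eta_*\le r/2$, then also $d(t)\le2\eta_*$ for all $t>\tau$, and $\tau<\infty$ a.s.
\end{proof}

The four-agent example of \cite{CSDH} realizes the second alternative in (i). Part (ii) shows that for fixed $\eta$ and $r$ such examples have bounded size. In large populations the cost of heterogeneity appears in the synchronization time instead.

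\begin{thm}[Polynomial versus exponential time]\label{gap}
Consider system (\ref{m2}) with $1/(n-1)\le r\le1/3$ and $\eta\le r/12$.

(i) If all thresholds equal $r$, then
\[
\frac{n^2}{40\eta^2}\le\sup_{x(0)}\E\tau\le1+\frac{14n^2}{\eta^2}.
\]

(ii) Let $r_1=r_n=r$ and $r_2=\dots=r_{n-1}=1$, and let $x(0)=(0,\frac12,\dots,\frac12,1)$. With $\gamma=\frac12-r-\eta>0$,
\[
P(\tau\le t)\le2t\exp(-2n\gamma^2/\eta^2).
\]
\end{thm}

\begin{proof}
(i) The upper bound is Lemma \ref{homog}. By (\ref{var}), the mean noise of a separated camp of size $k$ has variance at most $\eta^2/(3k^2)$. So Lemma \ref{camps}(ii) applies with $w=5\eta^2/n^2$ and $\ell\ge1/2$.

(ii) Put $z(t)=x_{\rm ave}(t)-1/2$. As long as $|z|<\gamma$, the middle agents see everybody and land in $(r,1-r)$. Agents $1$ and $n$ then remain isolated, $d=1$, and
\[
z(t+1)=\Big(1-\frac2n\Big)z(t)+\frac1{n^2}\sum_{i=2}^{n-1}\sum_{j\ne i}\zeta_{ji}(t),\qquad z(0)=0.
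\]
The solution of this linear recursion is a sum of independent, centered, bounded terms. The squares of their bounds sum to at most
\[
\frac{(n-1)(n-2)\eta^2}{n^4\big(1-(1-2/n)^2\big)}\le\frac{\eta^2}{4n}.
\]
By Hoeffding's inequality, it has modulus at least $\gamma$ at a given time with probability at most $2\exp(-2n\gamma^2/\eta^2)$. A union bound over the first $t$ times completes the proof.
\end{proof}

\section{Conclusion and future work}\label{end}

Below the critical amplitude, environment noise synchronizes heterogeneous HK populations on the same worst-case time scale as homogeneous ones, although the noiseless dynamics need not converge. Communication noise also synchronizes every large population, but two closed-minded agents can delay this for an exponential time.

Three questions remain open. Lemma \ref{window} uses the order of the line, and we do not know whether a polynomial bound holds in higher dimensions. Theorem \ref{time} does not cover general noise laws with $r/4<\eta\le r/2$. Finally, we have not determined the least population size for which Theorem \ref{long}(ii) holds.

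\appendices

\section{Proofs of Lemmas \ref{camps} and \ref{couple}}\label{appA}

\begin{proof}[Proof of Lemma \ref{camps}]
(i) For $|\xi|\le\eta$ we have $\Pi(c+\xi)\le\max\{c,\eta\}+\xi$, because the right side is nonnegative and at least $c+\xi$. Averaging gives $U(t+1)\le|U(t)+\bar\xi(t)|$. Now square and take expectations.

(ii) Let $c$ and $c'$ be the means of the lower and upper camps. Let $T$ be the first time that $c'-c\le r_{\max}+2\eta$. By induction, at every time $t\le T$ each camp has diameter at most $2\eta$, and the camps are more than $r_{\max}$ apart. So $\tau>T$, and we may assume $\E T<\infty$.

Put $U=(c-\eta)_+$ and $U'=(1-\eta-c')_+$. By (i) and its mirror image, $U^2+U'^2$ starts at $0$ and has conditional drift at most $w$ before time $T$. At time $T$ we have $U+U'\ge\ell$. Optional stopping gives $\ell^2/2\le w\,\E T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{couple}]
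We use a reflection coupling (compare \cite{LR}) for each agent, followed by the Laplace transform iteration familiar from critical branching processes.

Let the mean opinions of the two copies be $c\le\tilde c$, and put $\Delta=\tilde c-c\le1$. Independently for each $i$, let $Y_i=c+\xi_i$. Put $\tilde Y_i=Y_i$ if $Y_i\ge\tilde c-\eta$, and $\tilde Y_i=c+\tilde c-Y_i$ otherwise. Then $\tilde Y_i$ is uniform on $[\tilde c-\eta,\tilde c+\eta]$. The new opinions are $\Pi(Y_i)$ and $\Pi(\tilde Y_i)$, and both copies remain synchronized.

The differences $D_i=\tilde Y_i-Y_i$ are i.i.d. and satisfy
\[
D_i\ge0,\qquad \E D_i=\Delta,\qquad |D_i-\Delta|\le2\eta,\qquad P(D_i\ne0)\le\frac{\Delta}{2\eta}.
\]
The event $\xi_i<-\eta+\eta\Delta/2$ has probability $\Delta/4$, and on it $D_i-\Delta=-2\xi_i\ge\eta$. Hence $\Var D_i\ge\eta^2\Delta/4$. Since $\Pi$ is monotone and $1$-Lipschitz, the new difference of means satisfies $0\le\Delta'\le n^{-1}\sum_iD_i$.

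We have $e^{-z}\ge1-z+z^2/4$ for $z\le2$, and $1+z\ge e^{z/2}$ for $0\le z\le1$. So for $0\le u\le1/\eta$,
\[
\E e^{-u(D_i-\Delta)}\ge1+u^2\eta^2\Delta/16\ge e^{u^2\eta^2\Delta/32}.
\]
Take $u=\lambda/n$ and put $\kappa=\eta^2/(32n)$. For $0\le\lambda\le n/\eta$ we obtain
\[
\E e^{-\lambda\Delta'}\ge e^{-(\lambda-\kappa\lambda^2)\Delta}.
\]
Define $\lambda_0=n/\eta$ and $\lambda_{k+1}=\lambda_k-\kappa\lambda_k^2$. This sequence is positive and decreasing, and $1/\lambda_{k+1}\ge1/\lambda_k+\kappa$. Thus $\lambda_k\le1/(\kappa k)$. Iterating the last display, the difference $\Delta_k$ at time $k$ satisfies
\[
\E e^{-\lambda_0\Delta_k}\ge e^{-\lambda_k\Delta_0}\ge1-\frac1{\kappa k}.
\]
The copies differ at time $k+1$ only if some $D_i\ne0$ in that step. This has probability at most
\[
\E\min\{1,\lambda_0\Delta_k/2\}\le2\,\E\big(1-e^{-\lambda_0\Delta_k}\big)\le\frac{64n}{\eta^2k}.\qedhere
\]
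\end{proof}

\section{Proofs of Lemmas \ref{reach} and \ref{homog}}\label{appB}

\begin{proof}[Proof of Lemma \ref{reach}]
We follow the control approach of \cite{Chen,CSDH}, with a new control. There is $q>0$ such that the noise of an active agent falls in any prescribed interval of length $\delta$ inside $[-3\delta,3\delta]$ with conditional probability at least $q$. It therefore suffices to prescribe such intervals for at most $2/\delta$ steps so as to force $d\le r$.

\emph{Step 1: gathering most agents.} Prescribe $\xi_i\in[2\delta,3\delta]$ for every active agent. Let $G_t(z)$ count the opinions below $z$ at time $t$, and let $0\le z\le1-\delta$. If $i$ is active at time $t$ and $x_i(t+1)<z+\delta$, then $y_i(t)<z-\delta$. But $y_i(t)\ge z-G_t(z)/|\N_i(t)|$, so $|\N_i(t)|<G_t(z)/\delta$.

Cover $[0,1]$ by $\lceil1/r\rceil\le1/\delta$ intervals of length at most $r$. An interval that contains an agent with $|\N_i|\le K$ contains at most $K$ agents. Hence at most $K/\delta$ agents have $|\N_i|\le K$. Counting the isolated agents as well, we get
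\[
G_{t+1}(z+\delta)\le\delta^{-2}\max\{1,G_t(z)\}.
\]
Since $G_0(0)=0$, after $\lfloor1/\delta\rfloor$ steps at most $\delta^{-2/\delta}\le\delta n$ opinions lie below $1-\delta$.

\emph{Step 2: sweeping up the others.} Say that a state is \emph{gathered at $z$} if all opinions are at most $z$ and at least $(1-\delta)n$ of them lie in $[z-\delta,z]$. Step 1 produces a state gathered at $1$.

Suppose the state is gathered at $z>r$, and let $H$ be the set of agents in $[z-\delta,z]$. Each $i\in H$ sees all of $H$, so $y_i\ge(z-\delta)(1-\delta)\ge z-2\delta$. Every isolated agent lies below $z-r$. In particular, all agents with $y_i\ge z-2\delta$ are active. For these agents prescribe $y_i+\xi_i\in[z-2\delta,z-\delta]$, which is allowed because $y_i\le z$. For the other active agents prescribe $\xi_i\in[-\delta,0]$.

The next state is gathered at $z-\delta$. After at most $\lfloor1/\delta\rfloor$ such steps, all opinions lie in $[0,r]$.
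\end{proof}

\begin{proof}[Proof of Lemma \ref{homog}]
With equal thresholds, an isolated agent is more than $r$ from every other agent and influences nobody. Since $r\ge1/(n-1)$, there are always active agents.

\emph{Step 1: moving the active agents to the right end.} Let $e$ be the lowest local average of an active agent. Let $F$ be the set of isolated agents to the left of all active agents, and put $\Phi=e-r|F|$. The spacing of $F$ gives $0\le\Phi\le1$. Isolated agents outside $F$ lie above $e+r$.

Suppose $e<1-\eta$ at time $t$. Then $S=\{j\notin F:y_j+\xi_j\le e+\eta\}$ is nonempty and consists of active agents. Let $L\le e+\eta$ be the mean of $y_j+\xi_j$ over $S$. We claim that
\begin{equation}\label{phi}
\Phi(t+1)\ge L-r|F|=\Phi(t)+(L-e).
\end{equation}
At time $t+1$ all agents outside $F$ lie at or above $e-\eta$. There are two cases.

If all agents of $F$ remain isolated, apply Lemma \ref{window} to the other agents. Their local averages at time $t+1$ are at least $L$. If $k$ of them join $F$, then these lie at or above $L$ and are spaced more than $r$ apart, so $e(t+1)\ge L+kr$. This gives (\ref{phi}).

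Otherwise the rightmost agent of $F$, at position $z$, becomes active, and $|F|$ decreases by exactly one. Then $z+r<e\le z+r+\eta$, so $L\le z+r+2\eta$. Each active agent now averages at least two opinions, of which at most one equals $z$ and the others exceed $z+r-\eta$. Hence $e(t+1)\ge z+(r-\eta)/2$. As $r\ge5\eta$, this gives $e(t+1)+r\ge L$, which is (\ref{phi}).

As in Lemma \ref{edge}, given the past and $S$, the quantity $L-e$ dominates a mean of $|S|$ independent centered noises of active agents. By (\ref{var}), $(\Phi+\eta)^2$ has conditional drift at least $\eta^2/(6n^2)$. Thus $e\ge1-\eta$ occurs within expected time $6(1+2\eta)n^2/\eta^2\le7n^2/\eta^2$.

\emph{Step 2: the active agents stay together.} Call a state \emph{compact} if all isolated agents lie to the left of the active ones, and the local averages of the active agents differ by at most $\eta$. The state reached in Step 1 is compact.

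One step after a compact state, the formerly active agents lie within $3\eta$ of each other and remain active. If no isolated agent becomes active, the new state is compact. Otherwise only the rightmost isolated agent does so; let $z$ be its position. All active local averages then lie in $[z+(r-\eta)/2,\,z+r+3\eta]$. One step later these agents lie above $z$ and within $r/2+11\eta/2\le r$ of each other. The remaining isolated agents lie below $z-r$, so the state is compact again.

Consequently, from the end of Step 1 onward, all isolated agents lie to the left of the active ones. By the mirror image of Step 1, within a further expected time $7n^2/\eta^2$ all active local averages are at most $\eta$. No isolated agent can then remain, since it would lie below $\eta-r<0$. One step later all opinions lie in $[0,2\eta]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HK} R. Hegselmann and U. Krause, ``Opinion dynamics and bounded confidence: models, analysis, and simulation,'' \emph{J. Artif. Soc. Soc. Simul.}, vol. 5, no. 3, 2002.

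\bibitem{BBCN} A. Bhattacharyya, M. Braverman, B. Chazelle, and H. L. Nguyen, ``On the convergence of the Hegselmann-Krause system,'' in \emph{Proc. ITCS}, 2013.

\bibitem{MB} A. Mirtabatabaei and F. Bullo, ``Opinion dynamics in heterogeneous networks: convergence conjectures and theorems,'' \emph{SIAM J. Control Optim.}, vol. 50, pp. 2763--2785, 2012.

\bibitem{ET} S. R. Etesami and B. Touri, ``Heterogeneous Hegselmann-Krause dynamics need not converge,'' arXiv:2610.20783, 2026.

\bibitem{SCH} W. Su, G. Chen, and Y. Hong, ``Noise leads to quasi-consensus of Hegselmann-Krause opinion dynamics,'' \emph{Automatica}, vol. 85, pp. 448--454, 2017.

\bibitem{CSDH} G. Chen, W. Su, S. Ding, and Y. Hong, ``Heterogeneous Hegselmann-Krause dynamics with environment and communication noise,'' \emph{IEEE Trans. Autom. Control}, vol. 65, 2020; arXiv:1912.10753.

\bibitem{SGCC} W. Su, J. Guo, X. Chen, and G. Chen, ``Noise-induced synchronization of Hegselmann-Krause dynamics in full space,'' \emph{IEEE Trans. Autom. Control}, vol. 64, 2019; arXiv:1711.01432.

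\bibitem{SJYC} W. Su, M. Jiang, Y. Yu, and G. Chen, ``Properties of quasi-synchronization time of high-dimensional Hegselmann-Krause dynamics,'' arXiv:2507.08900, 2025.

\bibitem{Chen} G. Chen, ``Small noise may diversify collective motion in Vicsek model,'' \emph{IEEE Trans. Autom. Control}, vol. 62, 2017.

\bibitem{GPY} J. Garnier, G. Papanicolaou, and T.-W. Yang, ``Consensus convergence with stochastic effects,'' \emph{Vietnam J. Math.}, vol. 45, 2017; arXiv:1508.07313.

\bibitem{WLEC} C. Wang, Q. Li, W. E, and B. Chazelle, ``Noisy Hegselmann-Krause systems: phase transition and the 2R-conjecture,'' \emph{J. Stat. Phys.}, vol. 166, pp. 1209--1225, 2017.

\bibitem{Krause} U. Krause, ``A discrete nonlinear and non-autonomous model of consensus formation,'' in \emph{Communications in Difference Equations}. Gordon and Breach, 2000.

\bibitem{HOW} P. Hegarty, D. Ognissanti, and E. Wedin, ``Non-convergence in heterogeneous Hegselmann-Krause dynamics: the bounded influence model,'' arXiv:2610.37246, 2026.

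\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed. Cambridge Univ. Press, 2019, ch. 8.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, ``Coupling of multidimensional diffusions by reflection,'' \emph{Ann. Probab.}, vol. 14, pp. 860--872, 1986.

\end{thebibliography}

\end{document}
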